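# ON THE NUMBER OF COMPONENTS OF REAL FANO THREEFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a real Fano threefold and $s(X)$ the number of connected components of $X(\mathbf R)$. We find the maximum of $s(X)$ in each of the 39 deformation families with $0<h^{1,2}\le 11$. As a corollary, $s(X)\le 10$ whenever $(-K_X)^3\ge 10$. Using the two liftings of complex conjugation to a double covering, we also prove that the maximal number of components of a real Gushel–Mukai variety is $10$ in every dimension from $2$ to $6$.

## §0. Introduction

Let $X$ be a real Fano threefold, that is, a smooth projective geometrically connected threefold over $\mathbf R$ with $-K_X$ ample. Put $h(X)=h^{1,2}(X_{\mathbf C})$ and $G=\mathrm{Gal}(\mathbf C/\mathbf R)$. For any real variety $Y$, let $s(Y)$ be the number of connected components of $Y(\mathbf R)$.

Complex Fano threefolds form 105 deformation families [IP], [MM]. We label them $m.n$ as in [FM], where $m$ is the Picard number.

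**Definition 0.1.** The number $s_{m.n}$ is the maximum of $s(X)$ over all real Fano threefolds $X$ with $X_{\mathbf C}$ in the family $m.n$.

To calculate these numbers is Harnack's problem for Fano threefolds. For real $K3$-surfaces the corresponding maximum is $10$, see [Kh], [N]. It is $2$ for cubic threefolds and for intersections of two quadrics [Kr2].

The problem was taken up systematically by Fanelli and Mangolte [FM], who derived upper bounds from Smith theory and constructed examples. For Gushel–Mukai threefolds (family 1.5) their results give $10\le s_{1.5}\le 12$. For prime Fano threefolds of genus 9 they give $3\le s_{1.8}\le 5$. The families with $h=0$ consist of geometrically rational varieties and belong to the case analysis of [FM]. Here we consider $h>0$.

Our main results are the following.

**Theorem 0.1.** *For each $n$ with $2\le n\le 6$, the maximal number of connected components of a smooth real Gushel–Mukai variety of dimension $n$ is $10$.*

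*Proof.* See Theorem 2.4.2 (in §2).

**Theorem 0.2.** *In the 39 families with $0<h\le 11$, the numbers $s_{m.n}$ greater than $1$ are the following.*

| $s_{m.n}$ | families $m.n$ |
|---|---|
| 10 | 1.5, 1.12, 2.3, 2.6, 2.8 |
| 9 | 3.1 |
| 4 | 3.3, 3.9 |
| 3 | 1.8, 2.18, 3.2, 3.4 |
| 2 | 1.7, 1.13, 1.14, 2.5, 2.10, 2.11, 2.12, 2.16, 4.1, 4.2 |

*In the other 17 families, $X(\mathbf R)$ is connected or empty.*

*Proof.* See Sect. 3.5 (in §3).

The entries 1.13 and 1.14 and the connectedness statement are known. Several other small entries, in particular those obtained by blowing up, are contained in [FM] or follow easily from it. They are included to make the table complete.

We use the following general estimate.

**Proposition 0.3.** *For any real Fano threefold $X$,*
$$s(X)\le 1+h(X)+\dim H^1(G;\operatorname{Pic}X_{\mathbf C}).\tag{0–1}$$

*Proof.* See Proposition 1.1 (in §1).

Exactly seven families have $h>11$, namely 1.1–1.4, 1.11, 2.1 and 2.2. All of them have degree at most $8$, and we do not settle the problem for them. If $h=0$, the right side of (0–1) is at most the Picard number of $X_{\mathbf C}$, hence at most $10$. Thus we get

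**Corollary 0.4.** *Outside these seven families, and in particular if $(-K_X)^3\ge 10$, one has $s(X)\le 10$.*

The proof of Theorem 0.1 goes upwards in dimension. For threefolds, (0–1) gives only $s\le 11$. A general Gushel–Mukai variety of dimension $n\le5$ is the branch divisor of a double covering which is a Gushel–Mukai variety of dimension $n+1$. We show that one of the two liftings of complex conjugation to this covering has as many components as the branch divisor. In dimension $6$ the real part is orientable, and the invariant part of the middle cohomology is an even hyperbolic lattice. There the classical argument of Kharlamov for quartic surfaces can be applied.

Three tools used below were applied to real Enriques surfaces by Nikulin and Sujatha [NS]: the Hochschild–Serre spectral sequence, the pair of liftings to a double covering, and the invariants $(r,a)$ of a lattice involution from [N]. In §3 we study the discriminant of a linear system of equations. This method is due to Agrachev [A] in the case of real quadrics; see also [DIK].

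**Conventions.** Cohomology and Betti numbers $b_i$ have coefficients $\mathbf Z/2$ unless others are shown. A small real perturbation of equations which define a smooth projective variety transversally does not change the topology of its real part. Real parameters are Zariski dense, so we may always take such equations to be general.

## §1. Estimation of the number of components by the Hochschild–Serre spectral sequence

Let $\mathbf Z(j)$ be the group $\mathbf Z$ on which conjugation acts by $(-1)^j$. Let $X$ be a smooth real threefold. Restriction to real points gives a map
$$H^3_G(X(\mathbf C);\mathbf Z(3))\to(\mathbf Z/2)^{s(X)}.\tag{1–1}$$
This map is surjective if $H^4(X(\mathbf C);\mathbf Z)$ has no 2-torsion. This is [BL, Theorem 1.2(i)], deduced there from a theorem of Krasnov [Kr1].

**Proposition 1.1.** *The inequality (0–1) holds for every real Fano threefold.*

*Proof.* The manifold $X(\mathbf C)$ is simply connected and has no torsion in cohomology [IP]. So (1–1) is surjective. By the Hochschild–Serre spectral sequence, its source has a filtration whose quotients are subquotients of
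$$H^3(G;\mathbf Z(3))=\mathbf Z/2,\qquad H^1(G;\operatorname{Pic}X_{\mathbf C}),\qquad H^3(X(\mathbf C);\mathbf Z(3))^G .$$
Conjugation exchanges $H^{2,1}$ and $H^{1,2}$, so the last group is free of rank $h(X)$. Counting generators, we get (0–1). ∎

A threefold of the family 3.9 (respectively 4.2) is the blow-up of the cone over the Veronese surface (respectively over a quadric surface) at the vertex and along a curve. Equivalently, it is a conic bundle
$$uv=fw^2\tag{1–2}$$
over $\mathbf P^2$ (respectively $\mathbf P^1\times\mathbf P^1$). Here $u,v$ take values in $L=\mathcal O(2)$ (respectively $\mathcal O(1,1)$), $w$ takes values in $\mathcal O$, and $f\in H^0(L^2)$ defines a smooth curve.

**Lemma 1.2.** *If $X_{\mathbf C}$ has Picard number at most $2$, or belongs to one of the families 3.1, 3.3, 3.9, 4.1, 4.2, then $s(X)\le 1+h(X)$.*

*Proof.* It suffices to find a basis of $\operatorname{Pic}X_{\mathbf C}$ permuted by $G$. Except for 3.9 and 4.2, the primitive generators of the nef cone form such a basis [MM], [Ma].

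For (1–2), take the two sections $S_0,S_\infty$ forming the divisor $w=0$, together with the hyperplane classes of the base. They form a basis. The two sections are the only rational surfaces among the exceptional divisors of extremal rays, so $G$ permutes them. Then $G$ fixes $-K_X-S_0-S_\infty$, which is the anticanonical class of the base. Hence $G$ also permutes the hyperplane classes. ∎

**Proposition 1.3.** *We have $s_{2.18}=3$, $s_{3.3}=s_{3.9}=4$ and $s_{4.1}=s_{4.2}=2$.*

*Proof.* In each case the stated number is $k=1+h$, so we only need examples. We choose a form $F\ge 0$ with exactly $k$ real zeros and a form $g>0$ of the same degree. Put $f=\varepsilon g-F$ with $\varepsilon>0$ small.

* For 2.18, take $F=\ell_1^2+\ell_2^2+\ell_3^2$, where the $\ell_i$ are real forms of bidegree $(1,1)$ on $\mathbf P^1\times\mathbf P^2$ with three real common zeros. Let $X$ be $y^2=f$.
* For 3.9 and 4.2, take $F=q_1^2+q_2^2$, where $q_1,q_2\in H^0(L)$ have four (respectively two) real common zeros. Let $X$ be $u^2+v^2=fw^2$.
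* For 3.3, take a $2\times2$ matrix $A(y)$ of complex linear forms on $\mathbf P^2$ such that $\det A$ defines a smooth conic with exactly four real points. Put $F=|A(y)z|^2$ for $(z,y)\in\mathbf{CP}^1\times\mathbf{RP}^2$. Then $f=0$ is a real divisor of degree $(1,1,2)$ in a real form of $\mathbf P^1\times\mathbf P^1\times\mathbf P^2$.
* For 4.1, take $F=|\ell_1|^2+|\ell_2|^2$, where the $\ell_i$ are general complex bilinear forms on $\mathbf{CP}^1\times\mathbf{CP}^1$. Then $f=0$ is a real divisor of degree $(1,1,1,1)$ in a real form of $(\mathbf P^1)^4$.

In each case $X(\mathbf R)$ lies over $k$ disjoint neighbourhoods of the zeros of $F$ and has points over each of them. This remains true after a small general perturbation of $f$, which makes $X$ smooth. ∎

## §2. Double coverings and the inequality $s\le 10$

### 2.1. The two liftings of complex conjugation

Let $V$ be a smooth projective real variety and $L$ a real line bundle on it. Let $f\in H^0(V,L^2)$ define a smooth divisor $S$ with $S(\mathbf R)\ne\emptyset$. Conjugation has two liftings to the double covering branched along $S$. They define the real varieties
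$$Z_+:\ y^2=f,\qquad Z_-:\ y^2=-f .$$

We call the components of $V(\mathbf R)\setminus S(\mathbf R)$ *regions*. The sign of $f$ on a region is well defined and changes across $S(\mathbf R)$. If $V(\mathbf R)$ is connected, then $s(Z_\pm)$ is the number of regions where $\pm f>0$.

**Lemma 2.1.1.** *Suppose that*

*(a) $H^1(V(\mathbf R);\mathbf Q)=0$;*

*(b) any two general points of $V(\mathbf R)$ lie on $c(\mathbf{RP}^1)$ for some real morphism $c:\mathbf P^1\to V$ with $\deg c^*L=2$.*

*Then $s(Z_+)=s(S)$ or $s(Z_-)=s(S)$.*

*Proof.* By (b), $V(\mathbf R)$ is connected. Consider the graph whose vertices are the regions and whose edges are the components of $S(\mathbf R)$. The group $\pi_1(V(\mathbf R))$ maps onto its fundamental group, so by (a) it is a tree. If there are $p$ positive and $q$ negative regions, then $s(S)=p+q-1$.

Choose general points in a positive and a negative region, and join them by a circle as in (b). The section $c^*f$ has at most four zeros. So one of the two arcs between the points contains at most two zeros. The signs at its ends are opposite, hence $f$ changes sign exactly once on this arc.

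Thus every positive region is adjacent to every negative one. It follows that $pq\le p+q-1$, so $p=1$ or $q=1$. ∎

### 2.2. Double coverings branched along $K3$-surfaces

Let $\Lambda=U^3\oplus E_8(-1)^2$ be the $K3$ lattice. For an involution $\sigma$ of $\Lambda$, let $\Lambda_\pm$ be its eigenlattices. Put $r=\operatorname{rk}\Lambda_+$ and $\Lambda_+^*/\Lambda_+\cong(\mathbf Z/2)^a$.

If $\sigma$ is the conjugation of a real $K3$-surface $S$ and $r\ne10$, then $S(\mathbf R)$ consists of an orientable surface of genus $(22-r-a)/2$ and $(r-a)/2$ spheres. See [N, §3] or [NS, (3–3–4)]. We use two involutions:
$$\Lambda_-=U\oplus U,\qquad (r,a)=(18,0),\qquad s(S)=10;\tag{2–2–1}$$
$$\Lambda_-=U\oplus U(2),\qquad (r,a)=(18,2),\qquad s(S)=9.\tag{2–2–2}$$
The second one is $-1$ on the first copy of $U$, exchanges the other two, and is $1$ on $E_8(-1)^2$.

**Lemma 2.2.1.** *For either involution, let $M\subset\Lambda_-$ be a primitive sublattice of signature $(1,\operatorname{rk}M-1)$. There is a real $K3$-surface with this involution and with Picard lattice $M$, which is general among complex $M$-polarized $K3$-surfaces. All its line bundles are real.*

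*Proof.* Consider the periods $\omega_++i\omega_-$ with
$$\omega_+\in\Lambda_+\otimes\mathbf R,\qquad \omega_-\in(\Lambda_-\cap M^\perp)\otimes\mathbf R,\qquad \omega_+^2=\omega_-^2>0 .$$
They form a non-empty totally real submanifold of maximal dimension in the period domain of $M^\perp$. So we can choose one outside any given countable union of proper analytic subsets.

By surjectivity of the period map, it is the period of a $K3$-surface with Picard lattice $M$. The involution $\sigma$ conjugates the period and acts by $-1$ on ample classes. By the global Torelli theorem, it comes from a real structure. Line bundles descend because their classes are Galois invariant and there are real points. ∎

**Theorem 2.2.2.** *We have $s_{1.12}=s_{2.8}=s_{2.6}=10$ and $s_{3.1}=9$.*

*Proof.* For 2.8, 2.6 and 3.1 the upper bound follows from Lemma 1.2. A member of 1.12 with real points is a double covering of $\mathbf P^3_{\mathbf R}$ branched along a quartic $S$. It has at most $\max(2,s(S))\le10$ components.

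The four families contain the double coverings, branched along smooth anticanonical surfaces, of
$$V=\mathbf P^3,\qquad \mathrm{Bl}_p\mathbf P^3,\qquad \text{the flag threefold},\qquad(\mathbf P^1)^3$$
respectively. Let $M=\operatorname{Pic}V$ with the form $-K_V\cdot x\cdot y$. A general $M$-polarized $K3$-surface is an anticanonical divisor in $V$, see [B].

In the first three cases $M$ is even of rank at most $2$, so it embeds primitively into (2–2–1). In the last case $M=U(2)\oplus\langle-4\rangle$, where $U(2)$ is spanned by the first two hyperplane classes $H_1,H_2$. We embed it into (2–2–2), matching the summands $U(2)$.

Take $S$ from Lemma 2.2.1. The embedding $S\subset V$ is real for the standard real structure of $V$. Indeed, the maps to projective spaces are given by complete real linear systems. The point $p$ is the only node of a real quartic, and the flag threefold is the only divisor of bidegree $(1,1)$ containing $S$.

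In the first three cases $V(\mathbf R)$ is $\mathbf{RP}^3$, $\mathbf{RP}^3\#\mathbf{RP}^3$ or a finite quotient of $S^3$. Condition (b) holds for lines in the first two cases and for curves of bidegree $(1,1)$ in the third. Lemma 2.1.1 gives a covering with ten components.

Now let $V(\mathbf R)=T^3$. Then $S(\mathbf R)$ consists of a torus $F$ and eight spheres. The spheres bound balls $D_1,\dots,D_8$. Since $S(\mathbf R)$ is null-homologous, $F$ divides $T^3$ into two parts $A$ and $A'$.

The classes $H_1,H_2$ have the form $x-\sigma x$. The group $H^2_G(S(\mathbf C);\mathbf Z(1))$ embeds into $\Lambda$, so their equivariant Chern classes are transfers. Transfers vanish modulo 2 on the fixed set. Hence the corresponding classes $a_1,a_2\in H^1(T^3)$ vanish on $F$.

The kernel of $H^1(T^3)\to H^1(F)$ is the sum of the images of $H^1(T^3,A)$ and $H^1(T^3,A')$, and the product of these images is zero. But this kernel has dimension at least $2$, and distinct non-zero classes in $H^1(T^3)$ have non-zero product. So one of the images is zero, and we may assume $a_1|_A=0$.

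A real line in the first coordinate direction is therefore contained in none of $A,D_1,\dots,D_8$. If two of these sets had a common interior point, a general such line would meet each of their two boundaries twice. This is impossible, since the line meets $S$ in two points. So the nine sets are disjoint, and all are adjacent to the one remaining region. They have the same sign, and one of $Z_\pm$ has nine components. ∎

### 2.3. Real Gushel–Mukai sixfolds

A *Gushel–Mukai variety* of dimension $n$ is a smooth $n$-dimensional intersection
$$X=\mathrm{Cone}(\mathrm{Gr}(2,5))\cap\mathbf P^{n+4}\cap Q\subset\mathbf P^{10},\tag{2–3–1}$$
where $Q$ is a quadric. By [DK1, §2], this presentation is intrinsic to the polarized variety over any field of characteristic zero. So a real form with a real polarization is given by real equations (2–3–1). For $n\ge3$ the polarization generates the Picard group, so it is real whenever $X(\mathbf R)\neq\emptyset$.

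For $n=6$ we have a double covering $\gamma:Z\to\mathrm{Gr}=\mathrm{Gr}(2,5)$, and $K_Z=\gamma^*\mathcal O(-4)$. We need the following facts from [DK2, §3].

* The cohomology of $Z(\mathbf C)$ has no torsion, and $\gamma^*$ is an isomorphism in degrees less than $6$.
* The orthogonal complement of $\gamma^*H^6(\mathrm{Gr}(\mathbf C);\mathbf Z)$ in $H=H^6(Z(\mathbf C);\mathbf Z)$ is an even lattice of signature $(2,20)$.
* This complement has $h^{4,2}=1$ and $h^{3,3}=20$. The real part of $H^{4,2}\oplus H^{2,4}$ is a positive plane.

Conjugation $\sigma$ is an isometry of the unimodular lattice $H$. Let $H_+$ be the invariant sublattice, $r$ its rank, and $H_+^*/H_+\cong(\mathbf Z/2)^a$.

Since $\sigma=-1$ on real cycles of codimension $3$, the lattice $H_+$ lies in the orthogonal complement above. On the positive plane $\sigma$ is a reflection. Thus
$$H_+\ \text{is even of signature }(1,r-1),\qquad r\le21.\tag{2–3–2}$$

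**Lemma 2.3.1.** *For a real Gushel–Mukai sixfold $Z$, we have $s(Z)\le1+(r-a)/2$.*

*Proof.* Since $H$ is unimodular, $(1+\sigma)H=2H_+^*$. So the intersection form modulo $2$ is non-degenerate on
$$E=H_+/(1+\sigma)H,\qquad\dim E=r-a .$$

The canonical bundle is a square, so the components $F_1,\dots,F_s$ of $Z(\mathbf R)$ are orientable. Their classes lie in $H_+$. They are pairwise orthogonal and have even squares, so they span an isotropic subspace of $E$. It suffices to prove that this subspace has dimension at least $s-1$.

Suppose $\sum_{i\in I}[F_i]=x+\sigma x$ with $x\in H$. Let $w$ generate $H^1(G;\mathbf Z/2)$, and let $\theta_i\in H^6_G(Z(\mathbf C))$ be the equivariant class of $F_i$. Conjugation acts by $-1$ on the normal bundle. So $\theta_i$ restricts to $w^6$ at points of $F_i$ and to $0$ at other real points. Put
$$\theta=\sum_{i\in I}\theta_i+\mathrm{tr}(x),$$
where $\mathrm{tr}$ is the transfer modulo 2. The transfer vanishes at real points. Hence $\theta$ is non-zero at a real point exactly when this point lies in some $F_i$ with $i\in I$.

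The image of $\theta$ in $H^6(Z(\mathbf C))$ is zero. By the Gysin sequence, $\theta=w\eta$ for some $\eta\in H^5_G(Z(\mathbf C))$.

The Hochschild–Serre spectral sequence of $\mathrm{Gr}$ degenerates, because Schubert cycles are real. Its rows $q\le5$ map isomorphically onto those of $Z$. Therefore $\eta$ comes from $\mathrm{Gr}$. Since $\mathrm{Gr}(\mathbf R)$ is connected, $\theta$ has the same value at all real points. Thus $I$ is empty or is the whole set of indices. ∎

**Theorem 2.3.2.** *A real Gushel–Mukai sixfold has at most $10$ components.*

*Proof.* Otherwise $r-a\ge20$ by Lemma 2.3.1. By (2–3–2), we then have $a\le1$, and the signature $2-r$ of $H_+$ is $-18$ or $-19$. But an even lattice of determinant $\pm1$ or $\pm2$ has signature congruent to $0$ or $\pm1$ modulo $8$, see [N, §1]. This is a contradiction. ∎

### 2.4. Passing from dimension $n$ to dimension $n+1$

**Lemma 2.4.1.** *Let $W$ be a smooth real linear section of $\mathrm{Gr}(2,5)$ of dimension $m$, where $3\le m\le6$. Then $(W,\mathcal O(1))$ satisfies (a) and (b) of Lemma 2.1.1.*

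*Proof.* (a) For $m=6$ we have $\pi_1(W(\mathbf R))=\mathbf Z/2$. For $m=3,4,5$, the total Betti number of $W(\mathbf C)$ is $4,6,8$ respectively. The Chern classes of the dual tautological bundle satisfy
$$c_1^m=5,\qquad c_1^{m-2}c_2=2,\qquad c_1^{m-4}c_2^2=1\quad(\text{the last for } m\ge4).$$
Its Stiefel–Whitney classes on $W(\mathbf R)$ satisfy the same equalities modulo $2$. Hence $w_1^m\ne0$, and for $m\ge4$ the classes $w_1^2$ and $w_2$ are independent.

By Poincaré duality and the Smith inequality, $H^1(W(\mathbf R))=\{0,w_1\}$. The reduction of a primitive integral class of degree one would be non-zero and have square zero. Since $w_1^2\ne0$, there is no such class.

(b) Two general real points of $W$ are planes spanning a real hyperplane $V_4\subset\mathbf R^5$. The variety $W\cap\mathrm{Gr}(2,V_4)$ is the zero locus of a general section of the dual tautological bundle. So it is a smooth real quadric of dimension $m-2$. It contains the two points but not the line joining them. A general real plane section through the two points is a smooth conic, as required. ∎

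**Theorem 2.4.2.** *For $2\le n\le6$, the maximal number $s_n$ of components of a real Gushel–Mukai variety of dimension $n$ is $10$. In particular, $s_{1.5}=10$.*

*Proof.* Let $X$ be given by (2–3–1), with $n\le5$ and $X(\mathbf R)\ne\emptyset$. After a small perturbation, $\mathbf P^{n+4}$ misses the vertex and cuts out a smooth linear section $W$ of $\mathrm{Gr}(2,5)$ of dimension $n+1$. Then $X$ is the divisor of some $f\in H^0(W,\mathcal O(2))$.

The coverings $y^2=\pm f$ are real Gushel–Mukai varieties of dimension $n+1$. By Lemmas 2.1.1 and 2.4.1, one of them has $s(X)$ components. Together with Theorem 2.3.2, this gives
$$s_2\le s_3\le s_4\le s_5\le s_6\le10 .$$

A general $K3$-surface of degree $10$ is a Gushel–Mukai surface [Mu]. Lemma 2.2.1, applied to (2–2–1) and $M=\langle10\rangle$, gives $s_2\ge10$. ∎

## §3. Calculation of the remaining numbers $s_{m.n}$ using discriminants

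### 3.1. Notation

In this section $X(\mathbf R)\ne\emptyset$.

By [Mu] and [BKM], a complex threefold of the family 1.7 is a linear section of codimension $5$ of $\mathrm{Gr}(2,V_6)$. One of the family 1.8 is a linear section of codimension $3$ of the Lagrangian Grassmannian $\mathrm{LG}(3,V_6)$. These presentations are unique up to isomorphism.

Thus a real structure on $X$ induces a real or quaternionic structure on $V_6$. For 1.8, a real point gives an invariant subspace of odd dimension. So in this case the structure is real, and $X$ is a real linear section of the standard real $\mathrm{LG}(3,6)$.

### 3.2. Systems of Hermitian forms: the families 2.12 and 1.7

Let $(\mathbf K,n)$ be $(\mathbf C,4)$ or $(\mathbf H,3)$. Put $d=\dim_{\mathbf R}\mathbf K$ and $P=\mathbf{KP}^{n-1}$. Let $H_t$, $t\in\mathbf R^{d+1}$, be a linear system of Hermitian forms on $\mathbf K^n$ whose common zero set $R\subset P$ is non-empty. Let $i(t)$ be the positive index of $H_t$, and put
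$$T=\{t\in S^d\mid i(t)\le n-2\}.$$
This closed set is non-empty, since it contains $t$ or $-t$ for every $t$. The next lemma is a Hermitian version of Agrachev's argument [A].

**Lemma 3.2.1.** *We have $b_0(R)\le b_0(T)$.*

*Proof.* Let $B=\{(t,x)\in S^d\times P\mid H_t(x)>0\}$. It is a bundle of open hemispheres over $P\setminus R$. Hence
$$H_c^{d+1}(B)\cong H^1_c(P\setminus R)\cong\tilde H^0(R).$$

The fibre of $\pi:B\to S^d$ over $t$ is open in $P$ and retracts onto a projective subspace $\mathbf{KP}^{i(t)-1}$. By Poincaré duality, $R^q\pi_!\mathbf Z/2$ is a subsheaf of the constant sheaf $H^q(P)$. It vanishes unless $d$ divides $q$. For $q=d$ it is the constant sheaf on $S^d\setminus T$, extended by zero.

So the only term of total degree $d+1$ in the Leray spectral sequence is $H^1_c(S^d\setminus T)\cong\tilde H^0(T)$. ∎

**Theorem 3.2.2.** *We have $s_{2.12}=2$.*

*Proof.* Here $X_{\mathbf C}$ is an intersection of three divisors of bidegree $(1,1)$ in $\mathbf P^3\times\mathbf P^3$, and both projections are blow-ups of curves. If $G$ preserves the projections, then $X(\mathbf R)$ is connected.

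Otherwise $X(\mathbf R)$ is the zero set in $\mathbf{CP}^3$ of a net of Hermitian forms. We may assume that the quartic $\det H_t=0$ is smooth. The preimage in $S^2$ of the exterior of its ovals is connected and invariant under $t\mapsto-t$. So $i(t)=2$ there.

Immediately inside the two preimages of an outer oval, the index is $1$ and $3$ respectively. A quartic has either no nested ovals or exactly two ovals, one inside the other. In the first case $T$ is connected. In the second case the only possible extra component of $T$ is the disc surrounded by the annulus of index $3$. By Lemma 3.2.1, $s(X)\le2$.

The equations
$$z_0\bar z_1=0,\qquad|z_0|^2+|z_1|^2=|z_2|^2+|z_3|^2$$
form a net of Hermitian forms and cut out two disjoint 3-spheres transversally. A general perturbation gives $s(X)=2$. Another disconnected example is in [FM]. ∎

**Theorem 3.2.3.** *We have $s_{1.7}=2$.*

*Proof.* We take the five skew forms defining $X$ to be general. Their Pfaffian defines a smooth real cubic $Y\subset\mathbf P^4$. The set $Y(\mathbf R)$ consists of a one-sided component and at most one sphere.

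Suppose $V_6$ is quaternionic. Then $X(\mathbf R)$ is the zero set of five Hermitian forms on $\mathbf{HP}^2$, and the Pfaffian is their Moore determinant. No form of the system is definite, since $X(\mathbf R)\neq\emptyset$. Hence $T=\{\det H_t\ge0\}$. The preimage of $Y(\mathbf R)$ cuts $S^4$ into two or four parts, and the determinant is positive on half of them. By Lemma 3.2.1, $s(X)\le2$.

Suppose $V_6$ is real. Consider the projectivizations of the tautological bundle on $X$ and of the bundle of kernels on $Y$. Their natural maps to $\mathbf P(V_6)$ are birational onto the same quartic hypersurface [Ku]. These maps are real, and $s$ is a birational invariant of smooth projective varieties. Therefore $s(X)=s(Y)\le2$.

For an example, put
$$\alpha=x_1e_1+x_2e_2+x_3e_3+x_4e_4,\qquad \beta=-x_2e_1+x_1e_2-x_4e_3+x_3e_4 .$$
The system of skew forms
$$x_0(e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6)+e_5\wedge \alpha+e_6\wedge \beta$$
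has Pfaffian $x_0(x_0^2-x_1^2-x_2^2-x_3^2-x_4^2)$. Its real zero set is non-singular and has two components. A general perturbation gives $s(X)=s(Y)=2$. ∎

### 3.3. Prime Fano threefolds of genus 9

Let $\Sigma=\mathrm{LG}(3,6)\subset\mathbf P^{13}$. For a hyperplane $\varphi$, let $\Sigma_\varphi$ be the corresponding section. We recall some facts from [IR] and [I].

The dual variety $\Delta$ of $\Sigma$ is a quartic hypersurface whose singular locus has dimension $9$. At a smooth point $\varphi$ of $\Delta$, the section $\Sigma_\varphi$ has a single node. In the chart of symmetric $3\times3$ matrices $N$ centred at this node,
$$\varphi=\operatorname{tr}(B\operatorname{adj}N)+c\det N,\qquad B=B^t,\quad\det B\ne0.\tag{3–3–1}$$

For a point $v\in\mathbf P(V_6)$, the Lagrangian subspaces containing $v$ form a smooth quadric threefold $Q_v\subset\Sigma$.

For a general threefold $X$ of the family 1.8, the surface of conics on $X$ is a $\mathbf P^1$-bundle over a curve of genus $3$. It has a section of self-intersection $3$, see [I].

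We call a real smooth point of $\Delta$ *definite* or *indefinite* according to the form $B$ in (3–3–1). The cohomology of $\Sigma(\mathbf R)=U(3)/O(3)$ is the exterior algebra on classes $w_1,w_2,w_3$ of degrees $1,2,3$. Here $w_1$ is the hyperplane class.

**Lemma 3.3.1.** *Let $\varphi$ be real and not in $\operatorname{Sing}\Delta$. The restriction*
$$H^q(\Sigma(\mathbf R))\to H^q(\Sigma_\varphi(\mathbf R))$$
*is bijective for $q=0,2$ and surjective for $q=1$.*

*The class $w_1$ restricts non-trivially at smooth points of $\Delta$, on both sides of an indefinite point, and on exactly one side of a definite point.*

*Proof.* A smooth complex section has total Betti number $6$. Indeed, the diagonal torus of $SL_3$ has six fixed points on the section $\det N=1$.

Let $\varphi\notin\Delta$ be real. By the Smith inequality and Poincaré duality, $\Sigma_\varphi(\mathbf R)$ satisfies $b_0+b_1+b_2\le3$. Since $w_1w_2w_3\ne0$, the class $w_2$ restricts non-trivially. So the restriction is bijective for $q\le2$ whenever $w_1$ restricts non-trivially.

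Every component of the complement of $\Delta(\mathbf R)$ is adjacent to a smooth point of $\Delta$. We consider the two types.

*Indefinite points.* Choose a real $v$ with $B(v)=0$. If $Nv=0$, then $\operatorname{adj}N$ is proportional to $vv^t$. So $\varphi$ vanishes on $Q_v$. This quadric contains a real line missing the node. The line is a loop on which $w_1\ne0$, and such a loop persists in all nearby sections.

The node has signature $(3,3)$. Hence $\Sigma_\varphi(\mathbf R)$ is obtained from a nearby section by collapsing a 2-sphere.

*Definite points.* These form a connected set. So it suffices to consider the sections $e_2(N)=\varepsilon$, where $e_2(N)=\operatorname{tr}\operatorname{adj}N$ is a quadratic form of signature $(1,5)$. By scaling $N$, we may take $\varepsilon=\pm1$.

The section $e_2=1$ is given by $\operatorname{Re}\det(1+iN)=0$, so its real part is $SU(3)/SO(3)$. This manifold has $(b_0,b_1,b_2)=(1,0,1)$, and the assertion holds for it.

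The section $e_2=-1$ contains the line $N=\mathrm{diag}(1,-1,t)$, so $w_1\ne0$ on it. The nodal section is obtained from it by collapsing a 4-sphere.

Finally, collapsing a sphere of dimension at least $2$ induces an injection on $H^q$ for $q\le2$. So the restriction is bijective for $q\le2$ at both types of nodal sections. ∎

Now let $X$ be cut out by a general real net $\Pi\cong\mathbf P^2$ of hyperplanes. Then $C=\Pi\cap\Delta$ is a smooth quartic curve which misses $\operatorname{Sing}\Delta$. Each oval of $C(\mathbf R)$ is definite or indefinite. Let $k$ be the number of definite ovals.

**Lemma 3.3.2.** *We have $s(X)\le\max(1,k)$.*

*Proof.* Consider the closed 7-manifold
$$\mathcal H=\{(\varphi,x)\in\Pi(\mathbf R)\times\Sigma(\mathbf R)\mid\varphi(x)=0\}.$$
Let $\xi$ generate $H^1(\Pi(\mathbf R))$, and let $\pi:\mathcal H\to\Sigma(\mathbf R)$ be the projection. Since $\pi_*1=0$ and $\pi_*\xi=1$, the classes $w_2$ and $w_1\xi$ are independent in $H^2(\mathcal H)$. Both vanish on the planes $\Pi(\mathbf R)\times\{x\}$, $x\in X(\mathbf R)$.

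For a component $F$ of $X(\mathbf R)$, the submanifold $\Pi(\mathbf R)\times F$ has codimension $2$ in $\mathcal H$. On a plane $\Pi(\mathbf R)\times\{x\}$ with $x\in F$, its normal bundle has total Stiefel–Whitney class $(1+\xi)^{-1}$. So its class restricts to $\xi^2$ if $x\in F$, and to zero if $x$ lies in another component. Therefore
$$b_2(\mathcal H)\ge s(X)+2.\tag{3–3–2}$$

Now project $\mathcal H$ onto $\Pi(\mathbf R)$. By Lemma 3.3.1, the direct images $R^0$ and $R^2$ of $\mathbf Z/2$ are constant of rank one. The sheaf $R^1$ is the constant sheaf on the closed set $K$ where $w_1$ restricts non-trivially. The Leray spectral sequence gives
$$b_2(\mathcal H)\le1+b_1(K)+1.\tag{3–3–3}$$

By the same lemma, $K$ is a compact subsurface of $\mathbf{RP}^2$ whose boundary consists of the $k$ definite ovals. Hence $b_1(K)\le\max(1,k)$. It remains to compare (3–3–2) and (3–3–3). ∎

**Lemma 3.3.3.** *The curve $C$ has an indefinite oval.*

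*Proof.* Let $S$ be the surface of conics on $X$ and $\sigma$ its conjugation. The canonical class and the class of a fibre span $H^2(S(\mathbf C);\mathbf Q)$, so $\sigma=-1$ on this space. If $\sigma$ had no fixed points, then $x\cdot\sigma x$ would be even for every integral class $x$. This fails for the section of self-intersection $3$. So $S(\mathbf R)$ is non-empty, hence Zariski dense. Thus $X$ contains a smooth conic defined over $\mathbf R$.

Over $\mathbf C$, the tautological bundle on this conic is $\mathcal O\oplus\mathcal O(-1)^2$ or $\mathcal O^2\oplus\mathcal O(-2)$. The second case is impossible, because the Lagrangian subspaces containing a fixed plane form a line. So the conic lies on a unique $Q_v$, and $v$ is real.

The hyperplanes of $\Pi$ contain the plane of the conic, which has codimension $2$ in the span of $Q_v$. Hence some real $\varphi\in\Pi$ contains $Q_v$.

The group $H^4(\Sigma(\mathbf C);\mathbf Z)$ is generated by a class of degree $8$. By the Lefschetz theorem, every threefold in a smooth hyperplane section has degree divisible by $8$. So $\varphi\in C(\mathbf R)$. A real line of $Q_v$ missing the node shows that $w_1\ne0$ on both sides of $\varphi$. By Lemma 3.3.1, $\varphi$ is indefinite. ∎

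**Theorem 3.3.4.** *We have $s_{1.8}=3$.*

*Proof.* A quartic has at most four ovals. So $k\le3$ by Lemma 3.3.3, and $s(X)\le3$ by Lemma 3.3.2. An example with three components is constructed in [FM, §3.2]. ∎

### 3.4. The family 3.2

**Theorem 3.4.1.** *We have $s_{3.2}=3$.*

*Proof.* By [MM], $X_{\mathbf C}$ has a unique extremal conic bundle structure. Its base is $\mathbf P^1_x\times\mathbf P^1_t$, and its discriminant has bidegree $(2,5)$. So the conic bundle and both projections are real. Its equation in $\mathbf P(\mathcal O\oplus\mathcal O(-1,-1)^2)$ is
$$q_t(x_0u,\,x_1u,\,v,\,w)=0 .$$
Here $q_t$ is a real quadratic form in four variables. The entries of its matrix are binary forms in $t$, of degrees $3$ and $1$ in the two diagonal $2\times2$ blocks and of degree $2$ elsewhere. We may assume that the octic $\det q_t$ has simple roots.

The fibre of $X(\mathbf R)$ over $t$ maps onto the quadric $q_t=0$ in $\mathbf{RP}^3$ with connected fibres. So it is connected, and it is empty exactly when $q_t$ is definite. If $q_t$ is never definite, then $s(X)=1$. Otherwise $s(X)$ is the number of gaps between the arcs of $\mathbf{RP}^1$ on which $q_t$ is definite.

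Each gap contains at least two roots of $\det q_t$. The form $q_{-t}$ is equivalent to $-q_t$. Hence on a half-circle from $t$ to $-t$, some gap joins definite forms of opposite signs and contains at least four roots. Thus $2s(X)+2\le8$.

For the diagonal form of [FM, §3.2], with entries
$$t_1(t_1-t_0)(t_1-2t_0),\quad t_0(t_1-3t_0)(t_1-4t_0),\quad t_0+t_1,\quad t_0+2t_1,$$
there are three gaps. A general perturbation gives $s(X)=3$. ∎

### 3.5. Proof of Theorem 0.2

We have treated the families 1.5, 1.7, 1.8, 1.12, 2.6, 2.8, 2.12, 2.18, 3.1, 3.2, 3.3, 3.9, 4.1 and 4.2. The equality $s_{1.13}=2$ is classical, and $s_{1.14}=2$ by [Kr2]. Members of 1.6 and 1.9 with real points are rational over $\mathbf R$ by [KP] and [FM, §3], so their real parts are connected.

In each remaining family, $X_{\mathbf C}$ has exactly one extremal contraction onto a threefold of the type shown below. This contraction is the blow-up of a smooth curve [MM], [Ma].

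| target | families |
|---|---|
| $\mathbf P^3$ | 2.4, 2.9, 2.15, 2.17, 2.19, 2.25, 2.28 |
| quadric | 2.7, 2.13, 2.23 |
| 1.15 | 2.14 |
| 2.32 | 3.7 |
| 2.33 | 3.6 |
| 2.35 | 3.11, 3.14 |
| 1.12 | 2.3 |
| 1.13 | 2.5, 2.11 |
| 1.14 | 2.10, 2.16 |
| 2.18 | 3.4 |

By uniqueness, the contraction $X\to Y$ is real, and so $s(X)=s(Y)$. In the first six rows $h(Y)=0$, and $s(Y)\le1$ by Lemma 1.2.

In the last four rows, take $Y$ with the maximal number of components. It remains to find a real centre on it.

* For 2.3, 2.5 and 2.10, take the intersection of two general real members of $|-K_Y/2|$.
* For 2.11, take a real line on a smooth real hyperplane section.
* For 2.16, the pencil of quadrics contains a form of signature $(3,3)$, since the index changes by one at each degenerate member on the way from $q$ to $-q$. A general real plane on this quadric meets $Y$ in a smooth conic.
* For 3.4, take a smooth real fibre of $Y\to\mathbf P^2$.

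This completes the proof. ∎

### 3.6. A remark about the seven remaining families

For 1.1, 1.2, 1.3, 1.4, 1.11 and 2.2, Lemma 1.2 gives the upper bounds $53$, $31$, $21$, $15$, $22$ and $21$. The argument of Sect. 3.5 gives $s_{2.1}=s_{1.11}$. We make no claim that these bounds are attained.

## References

[A] A. A. Agrachev, *Topology of quadratic maps and Hessians of smooth maps*, J. Soviet Math. **49** (1990), 990–1013.

[B] A. Beauville, *Fano threefolds and K3 surfaces*, The Fano Conference, Univ. Torino, 2004, 175–184.

[BKM] A. Bayer, A. Kuznetsov and E. Macrì, *Mukai models of Fano varieties*, preprint, 2025.

[BL] O. Benoist and S. Lerbet, *Separating components of real algebraic varieties by cohomological invariants*, arXiv:2610.18562.

[DIK] A. Degtyarev, I. Itenberg and V. Kharlamov, *On the number of components of a complete intersection of real quadrics*, Progr. Math. **296** (2012), 81–107.

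[DK1] O. Debarre and A. Kuznetsov, *Gushel–Mukai varieties: classification and birationalities*, Algebr. Geom. **5** (2018), 15–76.

[DK2] O. Debarre and A. Kuznetsov, *Gushel–Mukai varieties: linear spaces and periods*, Kyoto J. Math. **59** (2019), 897–953.

[FM] A. Fanelli and F. Mangolte, *A rationality criterion for real Fano threefolds*, arXiv:2507.04012.

[I] A. Iliev, *The $Sp_3$-Grassmannian and duality for prime Fano threefolds of genus 9*, Manuscripta Math. **112** (2003), 29–53.

[IP] V. A. Iskovskikh and Yu. G. Prokhorov, *Fano varieties*, Encyclopaedia Math. Sci. **47**, Springer, 1999.

[IR] A. Iliev and K. Ranestad, *Geometry of the Lagrangian Grassmannian LG(3,6) with applications to Brill–Noether loci*, Michigan Math. J. **53** (2005), 383–417.

[Kh] V. M. Kharlamov, *The maximum number of components of a surface of degree 4 in $\mathbf{RP}^3$*, Funct. Anal. Appl. **6** (1972), 345–346.

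[KP] A. Kuznetsov and Yu. Prokhorov, *Rationality of Fano threefolds over non-closed fields*, Amer. J. Math. **145** (2023), 335–411.

[Kr1] V. A. Krasnov, *On equivariant Grothendieck cohomology of a real algebraic variety, and its applications*, Izv. Ross. Akad. Nauk Ser. Mat. **58** (1994), no. 3, 36–52.

[Kr2] V. A. Krasnov, *On intersections of two real quadrics*, Izv. Math. **82** (2018), 91–139.

[Ku] A. Kuznetsov, *Derived categories of cubic and $V_{14}$ threefolds*, Proc. Steklov Inst. Math. **246** (2004), 171–194.

[Ma] K. Matsuki, *Weyl groups and birational transformations among minimal models*, Mem. Amer. Math. Soc. **116** (1995), no. 557.

[MM] S. Mori and S. Mukai, *Classification of Fano 3-folds with $B_2\ge2$*, Manuscripta Math. **36** (1981), 147–162; erratum, **110** (2003), 407.

[Mu] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Nat. Acad. Sci. U.S.A. **86** (1989), 3000–3002.

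[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their geometric applications*, Math. USSR Izv. **14** (1980), 103–167.

[NS] V. V. Nikulin and R. Sujatha, *On Brauer groups of real Enriques surfaces*, J. Reine Angew. Math. **444** (1993), 115–154.
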